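\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\def\ex{\mathrm{ex}}
\def\lf{\left\lfloor}
\def\rf{\right\rfloor}
\def\ckq{C_{k,q}}
\def\Zq{\mathbb{Z}_q}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\HH{\mathbb{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}{Claim}

\begin{document}

\title{Tur\'an number for intersecting even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The Tur\'an number $\ex(n,H)$ is the largest size of an $n$-vertex graph containing no copy of $H$. When $H$ consists of odd cycles intersecting in one common vertex, it is known exactly for large $n$. For even cycles the problem has remained open, and the known upper bounds have constant factors that grow with the number of cycles. In this paper, we show that the Tur\'an number of $k$ intersecting cycles of length $2\ell$ is $\ex(n,C_{2\ell})+O_\ell(kn)$ for all $n$ and $k$. For intersecting even cycles of arbitrary lengths, the shortest being $2\ell$, we show that it is $\ex(n,C_{2\ell})+O(n^{1+1/(\ell+1)})$. In particular, it is $(\frac12+o(1))n^{3/2}$ whenever one of the cycles has length four.
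\end{abstract}

\section{Introduction}
Graphs in this paper are finite and have no loops or multiple edges. We write $e(G)$ for the number of edges of a graph $G$, $G[A]$ for the subgraph induced by $A\subseteq V(G)$, and $C_q$ for the cycle of length $q$, also called a {\it $q$-cycle}. A graph with no subgraph isomorphic to $H$ is {\it $H$-free}, and the {\it Tur\'an number} $\ex(n,H)$ is the maximum of $e(G)$ over all $H$-free graphs $G$ of order $n$. A subscript on $O$ or $\Theta$ shows what the implied constants may depend on.

For integers $q_1,\ldots,q_k\ge3$, take disjoint cycles of these lengths, choose one vertex on each, and identify the chosen vertices. We denote the resulting graph by $C(q_1,\ldots,q_k)$ and call the identified vertex its {\it center}. When $q_1=\cdots=q_k=q$, we write $\ckq$.

The case of odd lengths is well understood. In 1995, Erd\H{o}s, F\"uredi, Gould and Gunderson~\cite{EFGG} determined $\ex(n,C_{k,3})$ for large $n$. In 2018, Hou, Qiu and Liu~\cite{HQL} and Yuan~\cite{Yuan} did the same for arbitrary odd lengths. In each case the answer exceeds the Tur\'an number of a single odd cycle by a constant.

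For even lengths much less is known, and Desai~\cite{Desai} described the problem as wide open. General theorems of F\"uredi~\cite{Furedi91} and of Alon, Krivelevich and Sudakov~\cite{AKS} give the bound $O(n^{3/2})$. The best estimates known to us are the following.

\begin{thm}[\cite{FS,Desai,DGL}]\label{THM:known}
Let $H=C(2\ell_1,\ldots,2\ell_k)$, where $2\le\ell_1\le\cdots\le\ell_k$.
\begin{itemize}
\item[(i)] $\ex(n,H)=O_H(n^{1+1/\ell_1})$.
\item[(ii)] $\ex(n,H)\le(\frac12\sqrt{\kappa}+o(1))n^{3/2}$, where $\kappa=\sum_{i=1}^k(\ell_i-1)$.
\item[(iii)] If $\ell_1=\cdots=\ell_k=\ell$, then $\ex(n,H)=\Theta_H(\ex(n,C_{2\ell}))$.
\end{itemize}
\end{thm}

As noted in~\cite{Desai}, part (i) follows from a theorem of Faudree and Simonovits~\cite{FS}. Part (ii) follows from Desai's solution of the spectral version of the problem, and part (iii) follows by iterating the gluing theorem of Dong, Gao and Liu~\cite{DGL}. These results do not give the leading constant. For $C_{k,4}$, for instance, they only place it between $1/2$ and $\sqrt k/2$.

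In this paper, we show that $k$ intersecting cycles of the same even length have the same Tur\'an number as one cycle, up to a linear term. Our main theorem holds with no restriction on $n$ or $k$.

\begin{thm}\label{THM:main}
For every even integer $q\ge4$ and all positive integers $n$ and $k$,
$$\ex(n,C_q)\le\ex(n,\ckq)\le\ex(n,C_q)+q^{6q}(k-1)n.$$
\end{thm}

Since $\ex(n,C_q)$ is superlinear, $\ex(n,\ckq)=(1+o(1))\ex(n,C_q)$ for all fixed $k$ and even $q$. So the asymptotic problem for $\ckq$ is the same as the classical problem for a single even cycle, which is solved for $q=4$ and which we do not address for $q\ge6$. For cycles of different lengths we prove the following.

\begin{thm}\label{THM:mixed}
Let $H=C(2\ell_1,\ldots,2\ell_k)$, where $2\le\ell=\ell_1\le\cdots\le\ell_k$. Then
$$0\le\ex(n,H)-\ex(n,C_{2\ell})=O_H\Big(n+\sum_{i:\,\ell_i>\ell}\ex(n,C_{2\ell_i})\Big).$$
In particular, $\ex(n,H)=\ex(n,C_{2\ell})+O_H(n^{1+1/(\ell+1)})$. Moreover, if $\ell=2$, then $\ex(n,H)\le\frac12n^{3/2}+O_H(n)$.
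\end{thm}

It is known that $\ex(n,C_{2\ell})=\Theta(n^{1+1/\ell})$ for $\ell\in\{2,3,5\}$ (see~\cite{Benson,Brown,ERS}). For these $\ell$, Theorem~\ref{THM:mixed} gives $\ex(n,H)=(1+o(1))\ex(n,C_{2\ell})$, which for $\ell=2$ is $(\frac12+o(1))n^{3/2}$. For other $\ell$ and unequal lengths, asymptotic equality follows provided that the longer cycles have Tur\'an numbers of smaller order than $C_{2\ell}$. In all cases we obtain $\ex(n,H)=\Theta_H(\max_i\ex(n,C_{2\ell_i}))$.

Both theorems are deduced from a statement about all $\ckq$-free graphs, whatever their number of edges and whatever the parity of $q$.

\begin{thm}\label{THM:removal}
Let $q\ge3$ and $k\ge1$. Every $\ckq$-free graph on $n$ vertices can be made $C_q$-free by deleting at most $q^{6q}(k-1)n$ edges.
\end{thm}

We have not optimized the constant $q^{6q}$. Three constructions show how far the results can be strengthened in other respects. First, the order $kn$ in Theorem~\ref{THM:removal} is best possible, and
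$$\ex(n,\ckq)=\Theta_q\big(\ex(n,C_q)+kn\big)$$
for all $k\ge2$ and $n\ge k(q-1)$ (Lemma~\ref{LEMMA:cliques}). Second, unlike in the odd case, the difference $\ex(n,C_{k,4})-\ex(n,C_4)$ is unbounded for each $k\ge3$ (Lemma~\ref{LEMMA:conic}). We do not determine its exact order. Third, the common center is essential: a chain of three $4$-cycles can have a leading constant larger than $1/2$ (Lemma~\ref{LEMMA:chain}).

Section 2 contains the lemmas and the constructions. We prove Theorem~\ref{THM:removal} in Section 3, and Theorems~\ref{THM:main} and~\ref{THM:mixed} in Section 4.

\section{Lemmas}

We begin with known results on a single even cycle. They are needed only for Theorem~\ref{THM:mixed} and the constructions.

\begin{lem}[Bondy and Simonovits~\cite{BS}]\label{LEMMA:BS}
For every $t\ge2$, $\ex(n,C_{2t})=O_t(n^{1+1/t})$.
\end{lem}

\begin{lem}[Naor and Verstra\"ete~\cite{NV}]\label{LEMMA:NV}
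Let $t\ge2$, and let $G$ be a $C_{2t}$-free bipartite graph with classes of sizes $m\le n$. Then
$$e(G)\le\begin{cases}
(2t-3)\big((mn)^{\frac{t+1}{2t}}+m+n\big)&\text{if $t$ is odd,}\\
(2t-3)\big(m^{\frac{t+2}{2t}}n^{\frac12}+m+n\big)&\text{if $t$ is even.}
\end{cases}$$
In particular, $e(G)=O_t((mn)^{2/3}+n)$ when $t\ge3$.
\end{lem}

For a prime power $r$, the {\it polarity graph} $P_r$ has the $r^2+r+1$ points of the projective plane over $\mathbb{F}_r$ as vertices. Distinct points $x$ and $y$ are adjacent if $x\cdot y=0$.

\begin{lem}[\cite{Reiman,Brown,ERS,Furedi96}]\label{LEMMA:C4}
We have $\ex(n,C_4)\le\frac12n^{3/2}+\frac14n$ for all $n$, and $\ex(n,C_4)=(\frac12+o(1))n^{3/2}$. The graph $P_r$ is $C_4$-free and has $\frac12r(r+1)^2$ edges. If $r>13$, then $e(P_r)=\ex(r^2+r+1,C_4)$.
\end{lem}

The next observation turns $\ckq$-freeness into a condition at each vertex.

\begin{obs}\label{OBS:hit}
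If a vertex $v$ of $G$ is not the center of a copy of $\ckq$, then there is a set $S(v)\subseteq V(G)\setminus\{v\}$ of size at most $(k-1)(q-1)$ that meets every $q$-cycle through $v$.
\end{obs}
\begin{proof}
Take a maximal family of $q$-cycles through $v$ that pairwise meet only in $v$. It has at most $k-1$ members. Let $S(v)$ be the set of their vertices other than $v$.
\end{proof}

The following two lemmas are the main tools for Theorem~\ref{THM:removal}. The first compares the probabilities of the two diagonals of a random quadrilateral with those of two opposite sides.

\begin{lem}\label{LEMMA:diagonals}
Let $Y=(Y_1,Y_2,Y_3,Y_4)$ be a random vector with finitely many values. Suppose that $Y_2$ and $Y_4$ are conditionally independent given $(Y_1,Y_3)$, and that $Y_1$ and $Y_3$ are conditionally independent given $(Y_2,Y_4)$. For $T\subseteq\{1,2,3,4\}$, let $p_T(y)=\PP(Y_t=y_t\text{ for all }t\in T)$. Then
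$$\EE\sqrt{\frac{p_{13}(Y)\,p_{24}(Y)}{p_{14}(Y)\,p_{23}(Y)}}\le1.$$
\end{lem}
\begin{proof}
On the support of $Y$ all the functions $p_T$ are positive, and the hypotheses say that
$$p_{1234}\,p_{13}=p_{123}\,p_{134}\qquad\text{and}\qquad p_{1234}\,p_{24}=p_{124}\,p_{234}.$$
Multiplying these identities, we get
$$\frac{p_{13}\,p_{24}}{p_{14}\,p_{23}}=R\,R',\qquad\text{where}\quad R=\frac{p_{124}\,p_{134}}{p_{14}\,p_{1234}}\quad\text{and}\quad R'=\frac{p_{123}\,p_{234}}{p_{23}\,p_{1234}}.$$
Now
\begin{align*}
\EE R(Y)&=\sum_{y:\,p_{1234}(y)>0}\frac{p_{124}(y)\,p_{134}(y)}{p_{14}(y)}\\
&\le\sum_{y_1,y_4:\,p_{14}(y)>0}\frac1{p_{14}(y)}\Big(\sum_{y_2}p_{124}(y)\Big)\Big(\sum_{y_3}p_{134}(y)\Big)=\sum_{y_1,y_4}p_{14}(y)=1.
\end{align*}
In the same way, $\EE R'(Y)\le1$. The Cauchy--Schwarz inequality gives $\EE\sqrt{R(Y)R'(Y)}\le1$.
\end{proof}

We regard $\Zq$ as a cycle in which $a$ is adjacent to $a+1$, and write $d(a,b)$ for the distance in this cycle. An ordered quadruple $(a,b,i,j)$ of distinct elements of $\Zq$ is {\it crossing} if $i$ and $j$ lie in different components of $\Zq-\{a,b\}$. In that case $a$ and $b$ also lie in different components of $\Zq-\{i,j\}$. There are $8\binom q4<q^4/3$ crossing quadruples. The hypothesis (\ref{EQ:cross}) below is an approximate, multiplicative form of Kalmanson's condition~\cite{Kalmanson} on distance matrices.

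\begin{lem}\label{LEMMA:uncross}
Let $q\ge3$, $h=\lf\log_2q\rf$, $\lambda\ge1$ and $\theta>0$. For distinct $a,b\in\Zq$, let $w_{ab}=w_{ba}$ be a positive number. Suppose that
\begin{equation}\label{EQ:cross}
w_{ab}\,w_{ij}\le\lambda\,w_{aj}\,w_{ib}\qquad\text{for every crossing quadruple }(a,b,i,j),
\end{equation}
and that for every $a$ there is $b\ne a$ with $w_{ab}\ge\theta$. Then $w_{a,a+1}\ge\lambda^{-h}\theta$ for some $a\in\Zq$.
\end{lem}
\begin{proof}
Let $W_a=\max_{b\ne a}w_{ab}$, so that $W_a\ge\theta$ for every $a$. We show by induction on $t=0,1,\ldots,h$ that there is an ordered pair $(a,b)$ of distinct elements with
$$d(a,b)\le2^{h-t}\qquad\text{and}\qquad w_{ab}\ge\lambda^{-t}W_a.$$
The case $t=h$ proves the lemma. For $t=0$, any pair with $w_{ab}=W_a$ will do, since $d(a,b)\le q/2<2^h$.

Suppose that $(a,b)$ is such a pair for some $t<h$, and let $D=2^{h-t-1}$. If $d(a,b)\le D$, then the same pair works for $t+1$. Otherwise let $P$ be a shortest path from $a$ to $b$, and let $i$ be the vertex of $P$ at distance $D$ from $a$. Then $i$ is an inner vertex of $P$, and every vertex of $P$ is within distance $D$ of $i$. Choose $j\ne i$ with $w_{ij}=W_i$.

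\vspace{5pt}
Case 1. $j\in V(P)$. Then $d(i,j)\le D$ and $w_{ij}=W_i$, so the pair $(i,j)$ works for $t+1$.

\vspace{5pt}
Case 2. $j\notin V(P)$. Then $(a,b,i,j)$ is crossing. By (\ref{EQ:cross}) and $w_{aj}\le W_a$,
$$w_{ib}\ge\frac{w_{ab}\,w_{ij}}{\lambda\,w_{aj}}\ge\frac{\lambda^{-t}W_aW_i}{\lambda W_a}=\lambda^{-t-1}W_i.$$
Since $d(i,b)\le D$, the pair $(i,b)$ works for $t+1$.
\end{proof}

The next lemma loses a constant factor, but it assumes nothing about the vertices outside a given set. We use it for the longer cycles in Theorem~\ref{THM:mixed}. Its proof is a standard sampling argument, used for example by Bodwin and Patel~\cite{BP}.

\begin{lem}\label{LEMMA:sample}
Let $k\ge2$, $q\ge3$ and $s=(k-1)(q-1)$. Let $F$ be a graph on $n$ vertices and let $A\subseteq V(F)$. Suppose that every edge of $F$ meets $A$, and that no vertex of $A$ is the center of a copy of $\ckq$ in $F$. Then $F$ has a $C_q$-free subgraph $F'$ with
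$$e(F)\le sn+8(s+1)^2e(F').$$
\end{lem}
\begin{proof}
For $v\in A$ let $S(v)$ be given by Observation~\ref{OBS:hit}, and for $v\notin A$ let $S(v)=\emptyset$. Form a random set $B$ by including each vertex independently with probability $\rho=1/(s+1)$. Let $B'=\{v\in B:S(v)\cap B=\emptyset\}$ and $F'=F[B']$. A $q$-cycle of $F'$ would contain a vertex $v\in A\cap B'$, and hence a vertex of $S(v)\cap B$, which is impossible. So $F'$ is $C_q$-free.

All but at most $sn$ edges $uv$ of $F$ satisfy $u\notin S(v)$ and $v\notin S(u)$. Each such edge lies in $F'$ with probability at least $\rho^2(1-\rho)^{2s}\ge\rho^2\exp(-2)>\rho^2/8$. Hence $e(F')\ge\rho^2(e(F)-sn)/8$ for some choice of $B$.
\end{proof}

We close this section with the three constructions.

\begin{lem}\label{LEMMA:cliques}
For $q\ge3$, $k\ge2$ and $n\ge k(q-1)$, there is a $\ckq$-free graph on $n$ vertices that cannot be made $C_q$-free by deleting fewer than $kn/8$ edges.
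\end{lem}
\begin{proof}
Let $N=k(q-1)$, and take $\lf n/N\rf$ disjoint copies of $K_N$ together with isolated vertices. This graph is $\ckq$-free because $\ckq$ is connected and has $N+1$ vertices. Each edge of $K_N$ lies in a fraction $q/\binom N2$ of its $q$-cycles, so at least $\binom N2/q$ edges must be deleted from each copy. Since $\lf n/N\rf\ge n/(2N)$ and $N-1\ge kq/2$, the total is at least $n(N-1)/(4q)\ge kn/8$.
\end{proof}

\begin{lem}\label{LEMMA:conic}
Let $r>13$ be an odd prime power, $n=r^2+r+1$ and $3\le k\le r+1$. Then
$$\ex(n,C_{k,4})\ge\ex(n,C_4)+\tfrac12(k-1)(r+1).$$
\end{lem}
\begin{proof}
The set $Q=\{x:x\cdot x=0\}$ is a nondegenerate conic with $r+1$ points. The neighbors of a vertex $x$ of $P_r$ lie on the line $x^\perp$. This line meets $Q$ in at most two points, and only in $x$ when $x\in Q$. Thus $Q$ is independent in $P_r$, and every other vertex has at most two neighbors in $Q$. Since $r+1$ is even, we may add to $P_r$ the edges of a $(k-1)$-regular graph on $Q$. In the resulting graph $G$, every vertex has at most $k-1$ neighbors in $Q$.

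Every $4$-cycle of $G$ contains an edge inside $Q$, so each of its vertices is adjacent on the cycle to a vertex of $Q$. The center of a $C_{k,4}$ would therefore have $k$ neighbors in $Q$. Hence $G$ is $C_{k,4}$-free, and the result follows from Lemma~\ref{LEMMA:C4}.
\end{proof}

The last construction duplicates some of the vertices of an extremal graph, a device used by F\"uredi, Naor and Verstra\"ete~\cite{FNV} for the hexagon. For two $4$-cycles sharing an edge, a constant larger than $1/2$ was obtained by Zhao et al.~\cite{Zhao}.

\begin{lem}\label{LEMMA:chain}
Let $L$ be the graph on ten vertices obtained from a $4$-cycle by attaching a new $4$-cycle at each of two adjacent vertices. Then $\ex(n,L)>0.508\,n^{3/2}$ for large $n$.
\end{lem}
\begin{proof}
Let $N=\lf14n/15\rf$, and let $G_0$ be a $C_4$-free graph with $N$ vertices and $(\frac12+o(1))N^{3/2}$ edges. Choose a set $A$ of $n-N$ vertices uniformly at random and delete the edges inside $A$. Then add, for each $a\in A$, a twin $a'$ with the same neighbors as $a$. Call the resulting graph $G$, and let $A^*$ be the independent set formed by $A$ and the new vertices. Since $|A|/N\to1/14$, the expected number of edges of $G$ is
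$$\Big(\frac{13^2}{14^2}+4\cdot\frac{13}{14^2}+o(1)\Big)e(G_0)=\Big(\frac{221}{392}\Big(\frac{14}{15}\Big)^{3/2}+o(1)\Big)n^{3/2}.$$
This exceeds $0.508\,n^{3/2}$ for large $n$.

Since $G_0$ is $C_4$-free, every $4$-cycle of $G$ contains a pair of twins. They are opposite on the cycle, and the other two vertices lie outside $A^*$. So in a copy of $L$, one of the two cut vertices would lie in $A^*$, and both $4$-cycles through it would contain its twin. This is impossible, and thus $G$ is $L$-free.
\end{proof}

\section{Proof of Theorem~\ref{THM:removal}}
The case $k=1$ is trivial, so let $k\ge2$. Let $G$ be a $\ckq$-free graph on $n$ vertices, and set
$$s=(k-1)(q-1),\qquad\theta=\frac1{3sn},\qquad\lambda=q^8,\qquad h=\lf\log_2q\rf.$$
For each vertex $v$, fix a set $S(v)$ as in Observation~\ref{OBS:hit}. Let $\mathcal{C}$ be a maximal family of pairwise edge-disjoint $q$-cycles in $G$. Deleting their edges leaves a $C_q$-free graph, so it suffices to show that $q|\mathcal{C}|\le q^{6q}(k-1)n$. We may assume that $\mathcal{C}\ne\emptyset$.

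We will use $\mathcal{C}$ to construct a random $q$-cycle that contains each edge with probability $O_q(1/|\mathcal{C}|)$. We then use the sets $S(v)$ to find an edge that it contains with probability at least $\lambda^{-h}\theta$.

Place the vertices of $G$ independently and uniformly at random into classes $V_a$, $a\in\Zq$. Let
$$\Omega=\big\{(x_a)_{a\in\Zq}:\ x_a\in V_a\text{ and }x_ax_{a+1}\in E(G)\text{ for all }a\in\Zq\big\}.$$
Since the classes are disjoint, every member of $\Omega$ is a $q$-cycle of $G$. A given $q$-cycle has $2q$ cyclic labelings, so it appears in $\Omega$ with probability $2q\cdot q^{-q}$. Hence we may fix the classes so that the number $M$ of members of $\mathcal{C}$ appearing in $\Omega$ satisfies
\begin{equation}\label{EQ:M}
M\ge2q^{1-q}|\mathcal{C}|>0.
\end{equation}

Call a random element $X=(X_a)_{a\in\Zq}$ of $\Omega$ {\it admissible} if
\begin{equation}\label{EQ:adm}
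\PP(X_a=u,\ X_{a+1}=v)\le\frac1M\qquad\text{for all $a\in\Zq$ and all $u,v\in V(G)$.}
\end{equation}
A uniformly chosen one of the $M$ cycles above is admissible, because these cycles are edge-disjoint. So the admissible distributions form a nonempty compact subset of $\mathbb{R}^\Omega$. The Shannon entropy $\HH$ is continuous, and therefore we may choose an admissible $X$ for which $\HH(X)$ is maximum. For $I\subseteq\Zq$, write $X_I=(X_i)_{i\in I}$.

The first claim says that two vertices of $X$ split it into independent parts.

\begin{claim}\label{CLAIM:indep}
Let $a,b\in\Zq$ with $d(a,b)\ge2$, and let $I$ and $J$ be the two components of $\Zq-\{a,b\}$. Then $X_I$ and $X_J$ are conditionally independent given $(X_a,X_b)$.
\end{claim}
\begin{proof}
Define a random vector $X'$ as follows. First choose $(X'_a,X'_b)$ with the distribution of $(X_a,X_b)$. If the outcome is $(u,v)$, choose $X'_I$ and $X'_J$ independently, with the respective conditional distributions of $X_I$ and $X_J$ given $(X_a,X_b)=(u,v)$. Then $X'$ and $X$ have the same marginal distribution on $I\cup\{a,b\}$, and also on $J\cup\{a,b\}$.

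Every pair $\{c,c+1\}$ lies in one of these two sets. Thus $(X'_c,X'_{c+1})$ has the distribution of $(X_c,X_{c+1})$ for every $c\in\Zq$. It follows that $X'$ takes its values in $\Omega$ and is admissible. By the choice of $X$ and the chain rule,
$$0\ge\HH(X')-\HH(X)=\HH(X_I\mid X_a,X_b)+\HH(X_J\mid X_a,X_b)-\HH(X_I,X_J\mid X_a,X_b).$$
The right-hand side is the conditional mutual information of $X_I$ and $X_J$ given $(X_a,X_b)$. It is nonnegative, and it is zero only if $X_I$ and $X_J$ are conditionally independent.
\end{proof}

For distinct $a,b\in\Zq$ and $x\in\Omega$, let
$$p_{ab}(x)=\PP(X_a=x_a,\ X_b=x_b).$$
Then $p_{ab}(x)=p_{ba}(x)$, and this number is positive when $x$ is in the support of $X$. Since the classes are disjoint, $p_{ab}(x)$ is the probability that the cycle $X$ contains both $x_a$ and $x_b$.

\begin{claim}\label{CLAIM:cross}
With probability at least $2/3$, every crossing quadruple $(a,b,i,j)$ satisfies
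$$p_{ab}(X)\,p_{ij}(X)\le\lambda\,p_{aj}(X)\,p_{ib}(X).$$
\end{claim}
\begin{proof}
Fix a crossing quadruple $(a,b,i,j)$. By Claim~\ref{CLAIM:indep}, $X_i$ and $X_j$ are conditionally independent given $(X_a,X_b)$, and $X_a$ and $X_b$ are conditionally independent given $(X_i,X_j)$. Lemma~\ref{LEMMA:diagonals} with $Y=(X_a,X_i,X_b,X_j)$ gives
$$\EE\sqrt{\frac{p_{ab}(X)\,p_{ij}(X)}{p_{aj}(X)\,p_{ib}(X)}}\le1.$$
By Markov's inequality, the required bound fails for this quadruple with probability at most $\lambda^{-1/2}=q^{-4}$. There are fewer than $q^4/3$ crossing quadruples, so the claim follows from the union bound.
\end{proof}

\begin{claim}\label{CLAIM:heavy}
With probability at least $2/3$, for every $a\in\Zq$ there is $b\ne a$ with $p_{ab}(X)\ge\theta$.
\end{claim}
\begin{proof}
Call an ordered pair $(u,v)$ of vertices {\it light} if $v\in S(u)$ and the probability that $X$ contains both $u$ and $v$ is less than $\theta$. There are at most $sn$ light pairs. So the probability that $X$ contains both vertices of some light pair is at most $sn\theta=1/3$.

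Now let $x\in\Omega$ contain no light pair, and let $a\in\Zq$. Since $x$ is a $q$-cycle through $x_a$, there is $b\ne a$ with $x_b\in S(x_a)$. The pair $(x_a,x_b)$ is not light, and so $p_{ab}(x)\ge\theta$.
\end{proof}

By Claims~\ref{CLAIM:cross} and~\ref{CLAIM:heavy}, there is an $x$ in the support of $X$ such that the numbers $w_{ab}=p_{ab}(x)$ satisfy both hypotheses of Lemma~\ref{LEMMA:uncross}. Hence $p_{a,a+1}(x)\ge\lambda^{-h}\theta$ for some $a\in\Zq$. Comparing this with (\ref{EQ:adm}), we obtain
$$M\le\lambda^h/\theta=3q^{8h}sn.$$
Finally, $h\le q/2$, so $8h+2\le5q$. By (\ref{EQ:M}),
$$q|\mathcal{C}|\le\tfrac12q^qM\le\tfrac32q^{q+8h}(q-1)(k-1)n\le q^{q+8h+2}(k-1)n\le q^{6q}(k-1)n,$$
and Theorem~\ref{THM:removal} is proved.
\qed

\section{Proofs of Theorems~\ref{THM:main} and~\ref{THM:mixed}}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
The lower bound holds because $C_q$ is a subgraph of $\ckq$. By Theorem~\ref{THM:removal}, every $\ckq$-free graph $G$ on $n$ vertices has a $C_q$-free spanning subgraph with at least $e(G)-q^{6q}(k-1)n$ edges. This gives the upper bound.
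\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:mixed}]
Since $C_{2\ell}$ is a subgraph of $H$, we have $\ex(n,H)\ge\ex(n,C_{2\ell})$. Let $G$ be an $H$-free graph on $n$ vertices and let $K=|V(H)|$. For $1\le i\le k$, let $A_i$ be the set of vertices that are not the center of a copy of $C_{K,2\ell_i}$ in $G$.

\begin{claim}\label{CLAIM:cover}
$V(G)=A_1\cup\cdots\cup A_k$.
\end{claim}
\begin{proof}
Suppose that $v$ lies in no $A_i$. We choose cycles of lengths $2\ell_1,\ldots,2\ell_k$ through $v$ one at a time. At step $i$ there are $K$ cycles of length $2\ell_i$ that pairwise meet only in $v$. Fewer than $K$ vertices other than $v$ have been used, so one of these cycles avoids all of them. The chosen cycles form a copy of $H$, a contradiction.
\end{proof}

Let $U=V(G)\setminus A_1$, $m=|U|$ and $I=\{i:\ell_i>\ell\}$. For $i\in I$, let $F_i$ be the spanning subgraph of $G$ formed by the edges that meet $U\cap A_i$. Since $A_i=A_1$ for $i\notin I$, Claim~\ref{CLAIM:cover} shows that every edge of $G$ lies in $G[A_1]$ or in some $F_i$ with $i\in I$.

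The graph $G[A_1]$ is $C_{K,2\ell}$-free, so Theorem~\ref{THM:main} bounds its number of edges. By Lemma~\ref{LEMMA:sample} with $A=U\cap A_i$, each $F_i$ has a $C_{2\ell_i}$-free subgraph $F_i'$ with $e(F_i)=O_H(n+e(F'_i))$. Therefore
\begin{equation}\label{EQ:split}
e(G)\le\ex(n-m,C_{2\ell})+O_H\Big(n+\sum_{i\in I}e(F_i')\Big).
\end{equation}
As $\ex(n-m,C_{2\ell})\le\ex(n,C_{2\ell})$ and $e(F'_i)\le\ex(n,C_{2\ell_i})$, the first assertion follows. The second follows from the first and Lemma~\ref{LEMMA:BS}.

Now suppose that $\ell=2$, and let $i\in I$. Then $\ell_i\ge3$, and every edge of $F'_i$ meets $U$. By Lemma~\ref{LEMMA:BS}, $F'_i$ has $O_H(m^{4/3})=O_H((mn)^{2/3})$ edges inside $U$. Apply Lemma~\ref{LEMMA:NV} to its other edges, after enlarging the class $V(G)\setminus U$ to size $n$ with isolated vertices. This gives $e(F'_i)=O_H((mn)^{2/3}+n)$. By Lemma~\ref{LEMMA:C4}, we also have $\ex(n-m,C_4)\le\frac12(n-m)\sqrt n+\frac14n$.

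Write $m=y\sqrt n$. By (\ref{EQ:split}), there is a constant $c=c(H)$ such that
$$e(G)\le\tfrac12(n-m)\sqrt n+c\big((mn)^{2/3}+n\big)=\tfrac12n^{3/2}+\big(c\,y^{2/3}+c-\tfrac12y\big)n.$$
The function $c\,y^{2/3}+c-\frac12y$ is bounded above for $y\ge0$. Hence $e(G)\le\frac12n^{3/2}+O_H(n)$.
\end{proof}

\end{document}
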